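# Poisson summation in weighted Lebesgue spaces as an interchange of two sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kahane–Lemarié-Rieusset and Saucedo–Tikhonov that determines when $|x|^\alpha f\in L^p$ and $|\xi|^\beta\hat f\in L^q$ imply the Poisson summation formula. We show that the sequences $f|_{\mathbb Z}$ and $\hat f|_{\mathbb Z}$ are exactly the row sums and column sums of the matrices in an explicit class. The positive results then follow from Hölder's inequality, and the counterexamples are a bidiagonal and a diagonal block matrix. The companion theorem on absolute convergence follows in the same way.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $\langle x\rangle=1+|x|$, and put
$$\hat f(\xi)=\int_{\mathbb R}f(x)e(-x\xi)\,dx,\qquad P_N(f)=\sum_{|k|\le N}f(k).$$
Throughout, $1\le p,q\le\infty$, primes denote conjugate exponents, and
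$$a=\alpha-\frac1{p'}>0,\qquad b=\beta-\frac1{q'}>0.$$
Let $X$ be the space of locally integrable $f$ with $|x|^\alpha f\in L^p(\mathbb R)$ and $|\xi|^\beta\hat f\in L^q(\mathbb R)$.

By Hölder's inequality such an $f$ is integrable. Hence $\hat f$ is bounded, and by Hölder's inequality again it is integrable. We therefore take both $f$ and $\hat f$ to be bounded and continuous. In particular, $\langle x\rangle^\alpha f\in L^p$ and $\langle\xi\rangle^\beta\hat f\in L^q$.

**Theorem A.**

1. *If $ab>1/(pq)$, then for every $f\in X$ the sequences $P_N(f)$ and $P_N(\hat f)$ converge to the same finite limit.*
2. *The same holds if $p=q=1$ and $ab=1$.*
3. *If $ab=1/(pq)$ and $(p,q)\ne(1,1)$, then for every $f\in X$,*
$$P_M(f)-P_N(\hat f)\to0\qquad\text{as }M,N\to\infty\text{ with }N\asymp M^{ap}.$$
*If either sequence has a limit, finite or infinite, then the other has the same limit. However, for some $f\in X$ both sequences are real, with upper limit $+\infty$ and lower limit $-\infty$.*
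4. *If $ab<1/(pq)$, then for some $f\in X$ the two sequences converge to different limits.*

**Theorem B.** *Let $r=\min(q,2)$. Then $\sum_k|f(k)|<\infty$ for every $f\in X$ if and only if either $ab>1/(pr)$, or $p=q=1$ and $ab=1$.*

### Previous results

Katznelson [Ka] showed that Poisson's formula can fail when $f,\hat f\in L^1$. Kahane and Lemarié-Rieusset [KL] proved A(1) and A(4), and found the threshold in Theorem B. Saucedo and Tikhonov [ST, Theorems 2.1 and 2.2, Remark 2.3] settled the critical cases of both theorems.

The proof in [ST] is the only complete one I know. It rests on weighted estimates, obtained by Abel summation, for sums of bumps of varying widths. It also uses the Hardy–Littlewood theorem on monotone Fourier coefficients, a comparison of smooth and sharp partial sums, density of the Schwartz class, and a gliding hump construction. Part A(4) is quoted from [KL]. For Theorem B it needs further results of [KL], Khintchine's inequality, and a theorem of Salem and Zygmund.

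### What is new

The theorems are known, and the contribution here is the proof. It uses none of the tools just listed and no result of [KL] or [ST]. Apart from Hölder's inequality, it needs only basic facts about Fourier series and integrals.

The new step is the Proposition in Section 2, which describes exactly the pairs $(f|_{\mathbb Z},\hat f|_{\mathbb Z})$ with $f\in X$. Because the description is exact, we can work directly with sharp partial sums, and the samples of every counterexample are known without error terms.

Several ingredients have precedents. Gröchenig [Gr] studied these spaces through the short-time Fourier transform. He deduced Poisson's formula from the integrability of that transform and built counterexamples from Gabor expansions. Our matrix is a matrix of Gabor coefficients, but it need not be absolutely summable. Fejér averages are classical in examples of Katznelson's type, and Rudin–Shapiro polynomials are used in [KL]. The matching $N\asymp M^{ap}$, and the idea of perturbing this scale logarithmically, appear in [ST].

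Implied constants may depend on the parameters and on the function or matrix under discussion, but never on running indices such as $j,k,n,L,M,N$.

## 2. Samples are row and column sums

Let $\ell^p_\alpha$ be the space of sequences on $\mathbb Z$ with norm $\|(\langle k\rangle^\alpha y_k)_k\|_{\ell^p}$. Since $a,b>0$, both $\ell^p_\alpha$ and $\ell^q_\beta$ are contained in $\ell^1$. For $y\in\ell^1$ put
$$[y]_p=\Big\|\sum_n y_ne(nt)\Big\|_{L^p[0,1]}.$$
For finitely supported $z$, orthogonality and Hölder's inequality give
$$\Big|\sum_n y_nz_n\Big|\le[y]_p\,[z]_{p'}.\tag{1}$$

Let $c=(c_{kn})_{k,n\in\mathbb Z}$ be a matrix each of whose rows and columns is in $\ell^1$. Define
$$u_k=[(c_{kn})_n]_p,\qquad v_n=[(c_{kn})_k]_q,\qquad \|c\|_{\rm row}=\|u\|_{\ell^p_\alpha},\qquad \|c\|_{\rm col}=\|v\|_{\ell^q_\beta}.$$
Call $c$ **admissible** if $\|c\|_{\rm row}$ and $\|c\|_{\rm col}$ are finite. By (1),
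$$|c_{kn}|\le\min(u_k,v_n).\tag{2}$$

**Proposition.** *For every $f\in X$ there is an admissible matrix $c$ such that*
$$f(k)=\sum_nc_{kn}\quad(k\in\mathbb Z),\qquad \hat f(n)=\sum_kc_{kn}\quad(n\in\mathbb Z).\tag{3}$$
*Conversely, for every admissible $c$ there is $f\in X$ satisfying (3).*

*Proof.* Let $\chi=\mathbf 1_{[-1/2,1/2]}*\rho$, where $\rho\in C_c^\infty(-\frac12,\frac12)$ is real and even with integral $1$. Then $\chi$ has compact support, and $\hat\chi(\xi)=\hat\rho(\xi)\sin(\pi\xi)/(\pi\xi)$. Both $\chi$ and $\hat\chi$ are real, even Schwartz functions that equal $1$ at $0$ and vanish at all other integers.

Put $I_m=[m-\frac12,m+\frac12]$ and $w_m=\max_{I_m}(|\chi|+|\hat\chi|)$. The sequence $w$ is even and rapidly decreasing. We use two facts, together with their analogues for $(q,\beta)$.

- We have $\langle x\rangle^\alpha f\in L^p$ if and only if $(\|f\|_{L^p(I_m)})_m\in\ell^p_\alpha$.
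- Convolution with $w$ preserves $\ell^p_\alpha$, because translation by $m$ has norm at most $\langle m\rangle^\alpha$ on that space.

*From a function to a matrix.* The Fourier transform of $\chi(x-k)e(nx)$ is $\hat\chi(\xi-n)e(-k\xi)$. Given $f\in X$, Parseval's formula therefore lets us define
$$c_{kn}=\int f(x)\chi(x-k)e(-nx)\,dx=\int\hat f(\xi)\hat\chi(\xi-n)e(k\xi)\,d\xi.$$
Since $f$ and $\hat f$ are bounded and continuous, the periodizations
$$R_k(t)=\sum_mf(t+m)\chi(t+m-k),\qquad C_n(t)=\sum_m\hat f(t+m)\hat\chi(t+m-n)$$
are continuous. They satisfy $R_k(0)=f(k)$ and $C_n(0)=\hat f(n)$, and their Fourier series are
$$R_k(t)\sim\sum_nc_{kn}e(nt),\qquad C_n(t)\sim\sum_kc_{kn}e(-kt).\tag{4}$$
By the triangle inequality,
$$\|R_k\|_{L^p(I_0)}\le\sum_mw_{k-m}\|f\|_{L^p(I_m)},\qquad \|C_n\|_{L^q(I_0)}\le\sum_mw_{n-m}\|\hat f\|_{L^q(I_m)}.$$
So these two sequences of norms lie in $\ell^p_\alpha$ and $\ell^q_\beta$ respectively, and hence in $\ell^1$. Each of the two norms dominates $|c_{kn}|$, so every row and column of $c$ is in $\ell^1$. The series in (4) thus converge absolutely, and they equal $R_k$ and $C_n$ everywhere. Hence $c$ is admissible, and setting $t=0$ gives (3).

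*From a matrix to a function.* Given an admissible $c$, define $R_k$ and $C_n$ by the series in (4), and put
$$f(x)=\sum_kR_k(x)\chi(x-k).$$
This sum is locally finite, so $f$ is continuous. It also converges in $L^1$, because $u\in\ell^1$. Transforming term by term, we get for every $\xi$
$$\hat f(\xi)=\sum_k\sum_nc_{kn}e(-k\xi)\hat\chi(\xi-n)=\sum_nC_n(\xi)\hat\chi(\xi-n).$$
The interchange is allowed because the terms are bounded by $u_k|\hat\chi(\xi-n)|$. Evaluating the last two displays at the integers gives (3). They also give
$$\|f\|_{L^p(I_m)}\le(w*u)_m,\qquad \|\hat f\|_{L^q(I_m)}\le(w*v)_m,$$
so $f\in X$. ∎

Poisson's formula on $X$ is therefore the assertion that summing an admissible matrix by rows and by columns gives the same result.

## 3. The positive assertions of Theorem A

Let $f\in X$, and let $c$ be an admissible matrix satisfying (3). Put
$$U_M=\sum_{|k|>M}u_k,\qquad V_N=\sum_{|n|>N}v_n.$$
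Hölder's inequality gives $U_M\lesssim M^{-a}\|u\mathbf 1_{|k|>M}\|_{\ell^p_\alpha}$, and similarly for $V_N$. Thus
$$U_M=O(M^{-a}),\quad V_N=O(N^{-b}),\qquad\text{with $o$ in place of $O$ if }p,q<\infty.\tag{5}$$

Let $d_N$ be the indicator of $\{-N,\dots,N\}$. The Dirichlet kernel is bounded by $\min(2N+1,1/|2t|)$ for $|t|\le\frac12$. Integrating this bound gives
$$[d_N]_{s'}\lesssim N^{1/s}\quad(1\le s<\infty),\qquad [d_N]_1\lesssim\log(2N).\tag{6}$$

In the difference $P_M(f)-P_N(\hat f)$, the entries with $|k|\le M$ and $|n|\le N$ cancel:
$$P_M(f)-P_N(\hat f)=\sum_{|n|>N}\sum_{|k|\le M}c_{kn}-\sum_{|k|>M}\sum_{|n|\le N}c_{kn}.$$
Applying (1) to the inner sums, we obtain
$$|P_M(f)-P_N(\hat f)|\le[d_M]_{q'}V_N+[d_N]_{p'}U_M.\tag{7}$$

**Proof of A(1).** Since $ab>1/(pq)$, there is $\gamma>0$ with $\gamma/p<a$ and $1/q<b\gamma$. Let $N=\lceil M^\gamma\rceil$ and $M\le L\le2M$. By (5)–(7), for some $\delta>0$,
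$$|P_L(f)-P_N(\hat f)|\lesssim\big(M^{1/q-b\gamma}+M^{\gamma/p-a}\big)\log(2M)\lesssim M^{-\delta}.$$
Hence $|P_L(f)-P_M(f)|\lesssim M^{-\delta}$ for $M\le L\le2M$. Summing along $M,2M,4M,\dots$ extends this bound to all $L\ge M$, so $P_M(f)$ converges. The same argument for the transposed matrix shows that $P_N(\hat f)$ converges. By the last display the limits agree. ∎

**Proof of A(2).** Here $\alpha\beta=1$, so every pair $(k,n)$ satisfies $|n|\le|k|^\alpha$ or $|k|\le|n|^\beta$. By (2),
$$\sum_{k,n}|c_{kn}|\le\sum_k(2|k|^\alpha+1)u_k+\sum_n(2|n|^\beta+1)v_n<\infty.$$
By Fubini's theorem, $\sum f(k)$ and $\sum\hat f(n)$ converge absolutely and are equal. ∎

**Proof of the positive part of A(3).** Since $1/(pq)=ab>0$, both $p$ and $q$ are finite. If $N\asymp M^{ap}$, then $N^{1/p}\asymp M^a$ and $M^{1/q}\asymp N^b$. By (5) and (6), the right side of (7) tends to $0$. To transfer a limit from one sequence to the other, take $N=\lceil M^{ap}\rceil$ or $M=\lceil N^{1/(ap)}\rceil$. ∎

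## 4. The counterexamples in Theorem A

By the Proposition, it is enough to construct admissible matrices. For an integer $L\ge1$ let
$$\mu_L(k)=L^{-2}\max(L-|k-2L|,\,0).$$
This sequence is supported in $(L,3L)$, has sum $1$, and is bounded by $1/L$. Hence $\|\mu_L\|_{\ell^p_\alpha}\lesssim L^a$ and $\|\mu_L\|_{\ell^q_\beta}\lesssim L^b$. By Fejér's identity,
$$\Big|\sum_k\mu_L(k)e(kt)\Big|=\Big|\frac1L\sum_{k=0}^{L-1}e(kt)\Big|^2.$$
This function has maximum $1$ and mean $1/L$, so $[\mu_L]_s\le L^{-1/s}$ for $1\le s\le\infty$.

The matrix $y\otimes z=(y_kz_n)$ has row norm $\|y\|_{\ell^p_\alpha}[z]_p$ and column norm $[y]_q\|z\|_{\ell^q_\beta}$. Our building block $\mu_M\otimes\mu_N$ therefore satisfies
$$\|\mu_M\otimes\mu_N\|_{\rm row}\lesssim M^aN^{-1/p},\qquad \|\mu_M\otimes\mu_N\|_{\rm col}\lesssim N^bM^{-1/q}.\tag{8}$$
Its sequence of row sums is $\mu_M$, and its sequence of column sums is $\mu_N$. In the sums below $M_j,N_j\to\infty$, so each row and each column meets only finitely many blocks.

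**Proof of A(4).** Here $p,q<\infty$. Choose $\gamma$ with $ap<\gamma<1/(bq)$. Put $M_j=2^j$, $N_j=\lceil2^{\gamma j}\rceil$ and
$$c=\sum_{j\ge0}(\mu_{M_j}-\mu_{M_{j+1}})\otimes\mu_{N_j}.$$
By (8), the $j$th term has row norm $O(2^{j(a-\gamma/p)})$ and column norm $O(2^{j(b\gamma-1/q)})$. Both bounds are summable, so $c$ is admissible.

Every column sum is $0$, while the row sums telescope to $\mu_1=\mathbf 1_{\{2\}}$. So there is $f\in X$ with $P_N(f)=1$ and $P_N(\hat f)=0$ for all $N\ge2$. ∎

**Proof of the negative part of A(3).** Since $(p,q)\ne(1,1)$, there is a real $\varepsilon$ such that
$$(j^{-1+\varepsilon/p})_{j\ge1}\in\ell^p,\qquad (j^{-1-\varepsilon b})_{j\ge1}\in\ell^q.\tag{9}$$
Indeed, a small positive $\varepsilon$ works if $p>1$, and a small negative one works if $q>1$. For signs $\sigma_j=\pm1$, put
$$M_j=4^j,\qquad N_j=\lceil j^{-\varepsilon}M_j^{ap}\rceil,\qquad c=\sum_{j\ge1}\frac{\sigma_j}{j}\,\mu_{M_j}\otimes\mu_{N_j}.\tag{10}$$
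By (8) and the equality $abp=1/q$, the $j$th term $c^{(j)}$ satisfies
$$\|c^{(j)}\|_{\rm row}\lesssim j^{-1+\varepsilon/p},\qquad \|c^{(j)}\|_{\rm col}\lesssim j^{-1-\varepsilon b}.$$

This term is supported in $(M_j,3M_j)\times(N_j,3N_j)$. Each row meets at most one of these rectangles. Each column meets a bounded number of them, because $N_{j+1}/N_j\to4^{ap}>1$. Consequently
$$\|c\|_{\rm row}=\big\|(\|c^{(j)}\|_{\rm row})_j\big\|_{\ell^p},\qquad \|c\|_{\rm col}\lesssim\big\|(\|c^{(j)}\|_{\rm col})_j\big\|_{\ell^q},\tag{11}$$
and $c$ is admissible by (9).

For the corresponding $f\in X$, the samples of $f$ and $\hat f$ are real, and
$$P_{3M_J}(f)=\sum_{j\le J}\frac{\sigma_j}{j}.$$
Since the harmonic series diverges, we can choose the signs so that these sums are unbounded above and below. By the positive part of A(3), so is the sequence $P_N(\hat f)$. ∎

This completes the proof of Theorem A.

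## 5. Proof of Theorem B

**Sufficiency.** The case $p=q=1$, $ab=1$ was proved with A(2). Suppose that $ab>1/(pr)$, and choose $\gamma>0$ with $\gamma/p<a$ and $1/r<b\gamma$. Let $f\in X$, and keep the notation of Section 3.

For $M<|k|\le2M$, choose $z_k$ of modulus $1$ with $z_kf(k)=|f(k)|$. Set $z_k=0$ for all other $k$. Since $[z]_2=(2M)^{1/2}$ and $[z]_\infty\le2M$, Hölder's inequality gives $[z]_{q'}\le(2M)^{1/r}$. With $N=\lceil M^\gamma\rceil$, it follows from (1), (3), (5) and (6) that
$$\begin{aligned}
\sum_{M<|k|\le2M}|f(k)|&=\sum_kz_k\sum_{|n|\le N}c_{kn}+\sum_{|n|>N}\sum_kz_kc_{kn}\\
&\le[d_N]_{p'}U_M+(2M)^{1/r}V_N\lesssim M^{-\delta}
\end{aligned}$$
for some $\delta>0$. Now sum over $M=1,2,4,\dots$.

**Necessity.** Suppose that $ab\le1/(pr)$, with strict inequality if $p=q=1$. Then $p<\infty$. For each $M=4^j$, $j\ge1$, there is a sequence $\nu_M$ supported in $(M,3M)$ such that
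$$\sum_k|\nu_M(k)|=1,\qquad |\nu_M(k)|\le1/M,\qquad [\nu_M]_q\lesssim M^{-1/r}.$$
If $q\le2$, take $\nu_M=\mu_M$. If $q>2$, use the Rudin–Shapiro polynomials [Ru], defined by $A_0=B_0=1$ and
$$A_{m+1}=A_m+\zeta^{2^m}B_m,\qquad B_{m+1}=A_m-\zeta^{2^m}B_m.$$
By induction, $A_m$ has degree $2^m-1$ and coefficients $\pm1$, and $|A_m|^2+|B_m|^2=2^{m+1}$ on $|\zeta|=1$. So we may take for $\nu_M$ the coefficient sequence of $M^{-1}\zeta^{M+1}A_{2j}(\zeta)$.

In (10), replace $\mu_{M_j}$ by $\nu_{M_j}$ and take all $\sigma_j=1$. The computation that gave (8) now gives
$$\|c^{(j)}\|_{\rm row}\lesssim j^{-1+\varepsilon/p},\qquad \|c^{(j)}\|_{\rm col}\lesssim j^{-1-\varepsilon b}M_j^{abp-1/r}.$$
The factor $M_j^{abp-1/r}$ is at most $1$. If $(p,q)\ne(1,1)$, choose $\varepsilon$ as in (9); both (9) and (11) remain valid when $q=\infty$. If $p=q=1$, that factor decays geometrically, and we take $\varepsilon=-1$. In either case $c$ is admissible by (11).

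The corresponding $f\in X$ has $f(k)=\sum_j\nu_{M_j}(k)/j$. The supports of the $\nu_{M_j}$ are disjoint, so
$$\sum_k|f(k)|=\sum_{j\ge1}\frac1j=\infty.\qquad∎$$
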